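\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\nab}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\hal}{\frac12}
\newcommand{\HE}{\widehat{E}}
\newcommand{\Db}{\overline{D}}
\newcommand{\indic}{\mathbf{1}}
\numberwithin{equation}{section}

\title{Mass Displacement for Ginzburg-Landau Energies\\ via Averages over Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the mass displacement theorem of
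Sandier and Serfaty for the two-dimensional Ginzburg-Landau energy with
magnetic field. No ball construction is used. Plancherel's theorem bounds the
energy from below by an integral of the squared degree over all circles. The
resulting estimate holds on every open set with an error of order one per
vortex, and the marriage theorem turns it into an allocation of the energy to
the vortices. The conclusion is somewhat stronger than the original one,
since the cost of the displacement is linear in the local number of vortices.
\end{abstract}

\noindent{\bf keywords:} Ginzburg-Landau, vortices, lower bounds, mass
displacement, Plancherel's theorem, marriage theorem.

\section*{Introduction}

This paper concerns local lower bounds for the Ginzburg-Landau functional
$$G_\ep(u,A)=\int_\om e_\ep,\qquad
e_\ep=\hal|\nab_Au|^2+\hal(\curl A)^2+\frac{(1-|u|^2)^2}{4\ep^2}.$$
Here $\om\subset\mr^2$ is a bounded open set, which may vary with $\ep$, the
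map $u$ takes values in $\mathbb C$, the potential $A$ takes values in $\mr^2$,
and $\nab_A=\nab-iA$. The case $A=0$ is included.

A vortex of degree one carries an energy close to $\pi|\log\ep|$. Bethuel,
Brezis and H\'elein \cite{bbh} made this precise for boundedly many vortices.
The ball construction of Jerrard \cite{jerr} and Sandier \cite{sandier}
handles general configurations: balls of total radius $r$ and total degree $n$
contain an energy at least $\pi n(\log\frac{r}{n\ep}-C)$, see
\cite[Chap.~4]{livre}. This estimate is global, and its error is not linear
in $n$.

Sandier and Serfaty \cite{ss} obtained a local statement. If $\nu_\ep$ is the
vortex measure, they showed that the signed measure
$f_\ep=e_\ep-\hal|\log\ep|\,\nu_\ep$ can be changed, by moving mass over
bounded distances, into a measure $g_\ep\ge-C$ which controls the vortices and
the current. This is a key step in their derivation of the renormalized energy
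of vortex lattices \cite{ss2}. Their proof adapts Jerrard's construction, runs
it in overlapping cells, and extracts a disjoint family of balls. Mass is
displaced inside each ball by a layer-cake argument and convex duality. The
remaining error $n\log n$ is then absorbed by lower bounds on annuli, after a
discussion of several cases.

The later variants known to us either keep the ball construction, as in
\cite[Section~4.1]{ss2} and \cite{ds}, or concern positive point charges, where
there are no cores and no cancellations between degrees. In the latter setting
Ge and Sandier \cite{gs} give a short displacement argument with a
non-universal constant, and Rougerie and Serfaty \cite{rs} replace displacement
by a smearing of the charges.

\medskip

The proof given here starts from the following consequence of Plancherel's
theorem. For any vector field $X\in L^2(\mr^2,\mr^2)$,
\begin{equation}\label{planch}
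\int_0^\infty\!\!\int_{\mr^2}\Big(\frac1{2\pi}\int_{\p B(x,t)}X\cdot\tau\Big)^2
\,\frac{dx\,dt}{t^3}\le\hal\int_{\mr^2}|X|^2 ,
\end{equation}
where $\tau$ is the unit tangent. When $X$ is a phase gradient, the quantity in
parentheses is an integer $D$, so that $D^2\ge D$. Now $D$ is \emph{linear} in
the vortices, and each vortex lies in $B(x,t)$ for a set of centers $x$ of area
$\pi t^2$. Each vortex therefore contributes $\pi\,dt/t$ at every scale,
wherever the other vortices may be. Nothing has to be grown or merged, and no
error $n\log n$ appears. The inequality is localized by multiplying $X$ by the
indicator function of an open set. A lower bound valid on all open sets is
exactly the hypothesis of the marriage theorem, and the conclusion of that
theorem is the displacement.

Inequality \eqref{planch} is a planar form of the decomposition of the Coulomb
kernel into balls due to Fefferman and de la Llave \cite{fl}, see also
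\cite{hs}. We know of no earlier use of it, combined with the integrality of
the degree, for Ginzburg-Landau lower bounds. Several other ingredients are
borrowed. The one-dimensional estimate \eqref{oned} is from \cite{jerr}. The
truncation of $u$ and the choice of a grid are standard in Jacobian estimates
\cite{js,abo,livre}. The idea of paying for the last errors with an energy
quadratic in the number of vortices is from \cite{ss}, and the $L^p$ bound on
the current uses, as in \cite{ss}, a dyadic argument of Struwe \cite{struwe}.
We reprove what we need of these. Apart from standard facts on Sobolev maps and
the Fourier transform, the only result we quote is the finite marriage theorem
with weights.

\section{Statement of the main results}

We drop the subscript $\ep$ and write $e=e_\ep$, $G=G_\ep(u,A)$ and
$L=|\log\ep|$. Densities are extended by zero outside $\om$ and identified with
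measures, so that $e(E)=\int_Ee$. The positive part, negative part and total
variation of a measure $f$ are $f_+$, $f_-$ and $\|f\|$. For an integer $d$ we
write $d^\pm=\max(\pm d,0)$. With $(a,b)=\mathrm{Re}(a\bar b)$, the field, the
current and the vorticity are
$$h=\curl A,\qquad j=(iu,\nab_Au),\qquad \mu=\curl j+h .$$
We let $\|\mu\|_*$ be the supremum of $\int\xi\,d\mu$ over the $1$-Lipschitz
functions $\xi$ on $\mr^2$ which vanish outside $\om$. This is the norm of
$(C^{0,1}_0(\om))^*$. Finally,
$$\HE=\{x\in\om\mid\dist(x,E)\le1\},\qquad
\widehat{\nab\xi}(x)=|\nab\xi|_{L^\infty(B(x,1)\cap\om)}.$$
The letters $c,C$ stand for positive universal constants, and $C_p$ depends
only on $p$.

\begin{theo}\label{th1}
There is a universal $\ep_0>0$ with the following property. Let $\ep<\ep_0$,
let $\om\subset\mr^2$ be bounded and open, and let
$u,A\in H^1_{\rm loc}(\om)$ satisfy $G\le\ep^{-1/20}$.
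\begin{enumerate}
\item (Vortices) There is a finite sum $\nu$ of Dirac masses at points of
$\om$, with weights in $2\pi\mz$, which depends on $u$ but not on $A$, such
that for every Borel set $E$
\begin{equation}\label{item1}
\|\mu-\nu\|_*\le C\sqrt\ep\,G,\qquad |\nu|(E)\le C\,\frac{e(\HE)}{L}.
\end{equation}

\item (Covering) Let $f=e-\hal L\nu$. There are open discs $A_\al$ covering
$\om$, with diameter and overlap number at most $C$, and measures
$f_\al,\nu_\al$ supported in $A_\al$, such that
$$f\ge\sum_\al f_\al,\qquad\nu=\sum_\al\nu_\al,\qquad
\nu_\al\perp\nu_{\al'}\ \text{ for }\al\ne\al' .$$

\item (Energy transport) Let $n_\al=\|\nu_\al\|/2\pi$. There are measures
$g_\al\ge-C$ supported in $A_\al$ such that the following holds for every
Lipschitz function $\xi$ on $A_\al$. If $\dist(A_\al,\om^c)>\ep$, then
\begin{equation}\label{inter}
\Big|\int\xi\,d(f_\al-g_\al)\Big|\le Cn_\al|\nab\xi|_{L^\infty(A_\al)},\qquad
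g_\al(A_\al)\ge c\,n_\al\min(n_\al,L)-Cn_\al .
\end{equation}
If $\dist(A_\al,\om^c)\le\ep$, then $g_\al\ge0$ and
\begin{equation}\label{bord}
\Big|\int\xi\,d(f_\al-g_\al)\Big|\le
Cn_\al\big(|\nab\xi|_{L^\infty(A_\al)}+|\xi|_{L^\infty(A_\al)}\big).
\end{equation}

\item (Properties of $g$) The measure $g=f+\sum_\al(g_\al-f_\al)$ satisfies,
for every Borel set $E\subset\om$,
\begin{equation}\label{propg}
-C\le g\le e+\hal L\nu_-,\qquad g_-(E)\le C\,\frac{e(\HE)}L,\qquad
g_+(E)\le C\,e(\HE).
\end{equation}
If $|u|\le1$ and $E+B(0,1)\subset\om$, then for every $0<p<2$
\begin{equation}\label{lp}
\int_E|j|^p\le C_p\big(g_+(E+B(0,1))+|E|\big).
\end{equation}
\end{enumerate}
\end{theo}

\begin{remark}\rm
This contains Theorem~1 of \cite{ss}, whose hypothesis is $G\le\ep^{-\beta}$
with $\beta$ small. Only item 3 is stated differently there. For an interior
disc, \cite{ss} asserts one of two alternatives:
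\begin{itemize}
\item the cost of the displacement is at most $Cn_\al(1+\beta L)$, and
$g_\al(A_\al)\ge cn_\al L$;
\item the cost is at most $Cn_\al(1+\log n_\al)$, and
$g_\al(A_\al)\ge cn_\al^2-Cn_\al$.
\end{itemize}
For small $\ep$, \eqref{inter} gives the first if $n_\al>L$ and the second if
$n_\al\le L$. For a boundary disc, \cite{ss} has a factor $\beta L$ in front of
$|\xi|_{L^\infty(A_\al)}$, so that \eqref{bord} is stronger once
$\beta L\ge1$.
\end{remark}

Summing over $\al$ gives a sharper form of Corollary~1.1 of \cite{ss}.

\begin{coro}\label{coro1}
In the setting of Theorem~\ref{th1}, every Lipschitz function $\xi$ which
vanishes outside $\om$ satisfies
\begin{equation}\label{err}
\Big|\int\xi\,d(f-g)\Big|\le C\int\widehat{\nab\xi}\,d|\nu| .
\end{equation}
If $\dist(E,\om^c)\ge1$ and $1/L\le\eta\le1$, then
\begin{equation}\label{contnu}
|\nu|(E)\le C\Big(\eta\,g_+(\HE)+\frac{|\HE|}\eta\Big).
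\end{equation}
\end{coro}

Theorem~2 of \cite{ss}, on the subsequent passage to the limit $\ep\to0$, is
not treated here.

In Section~\ref{sec2} we state the lower bound on circles, define the vortices,
and deduce a lower bound on arbitrary open sets. Section~\ref{sec3} carries out
the displacement and proves Theorem~\ref{th1} and its corollary. The lower
bound on circles is proved in Section~\ref{sec4}. Throughout, $\ep$ is smaller
than a universal constant.

\section{Use of the lower bound on circles and covering of the domain}
\label{sec2}

\subsection{The lower bound on circles}

Let $\rho=|u|$ and $v=j/\rho^2$, with $v=0$ where $\rho=0$. Then
$|\nab_Au|^2=|\nab\rho|^2+\rho^2|v|^2$ a.e. We use the truncations
$$\tilde u=\frac u{\max(\rho,1/2)},\qquad
\tilde\jmath=(i\tilde u,\nab_A\tilde u)=\min(4\rho^2,1)\,v,\qquad
\tilde\mu=\curl\tilde\jmath+h .$$
Expanding the curl gives
$$\tilde\mu=2\det\nab\tilde u+\curl\big((1-|\tilde u|^2)A\big)
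=2\det\nab_A\tilde u+(1-|\tilde u|^2)h .$$
The last expression vanishes a.e.\ on $\{\rho\ge1/2\}$. On $\{\rho<1/2\}$ it is
bounded by $4|\nab_Au|^2+|h|$, and there $e\ge c/\ep^2$. Hence
\begin{equation}\label{trunc}
|\tilde\mu|\le Ce,\qquad\text{and also}\qquad
|j-\tilde\jmath|\le2|1-\rho^2|\,\rho|v|\le C\ep e .
\end{equation}

Let $Q$ be a closed disc or square in $\om$, and assume that the trace of
$\rho$ on $\p Q$ is at least $1/2$. Then $(1-|\tilde u|^2)A$ has zero trace.
Moreover $\int_Q\det\nab\tilde u=\pi\deg(\tilde u,\p Q)$, by the degree formula
for $H^1$ maps with unimodular trace (see \cite{bn}). Thus
\begin{equation}\label{deg}
\tilde\mu(Q)=2\pi\deg(u,\p Q)\in2\pi\mz\qquad\text{if $\rho\ge1/2$ on $\p Q$.}
\end{equation}
A curve on which this condition fails carries a large energy. Precisely, if
$\gamma$ is a segment or a circle of length at least $\ep$ and
$\rho\in H^1(\gamma)$, then
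\begin{equation}\label{oned}
\min_\gamma\rho<\hal\quad\Longrightarrow\quad
\int_\gamma\Big(|\p_\tau\rho|^2+\frac{(1-\rho^2)^2}{\ep^2}\Big)\ge\frac c\ep .
\end{equation}
Indeed, on an arc of length $\ep$ containing a minimum point, either
$\rho\le3/4$ throughout or $\rho$ oscillates by at least $1/4$.

For an open set $U\subset\om$ and $t>0$, let $U_t=\{x\mid\dist(x,U^c)>t\}$ and
$$D(x,t)=\frac{\tilde\mu(B(x,t))}{2\pi},\qquad
\Db(U,t)=\frac1{\pi t^2}\int_{U_t}|D(x,t)|\,dx .$$
The following estimate takes the place of the ball construction. It is proved
in Section~\ref{sec4}.

\begin{pro}\label{circles}
There are a universal $\ell\in(0,\frac1{50})$ and a function
$w:[\ep/\ell,\ell]\to[0,1]$ with $\int_{\ep/\ell}^\ell(1-w)\frac{dt}t\le1$ such
that, for every open set $U\subset\om$,
\begin{equation}\label{lbc}
e(U)\ge\pi\int_{\ep/\ell}^\ell w(t)\,\Db(U,t)\,\frac{dt}t
+c\int_\ell^{2\ell}\!\!\int_{U_t}D(x,t)^2\,dx\,dt .
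\end{equation}
\end{pro}

We bound $\Db$ from below by means of a cutoff function.

\begin{lem}\label{cutoff}
Let $V\subset\om$ be open and $0<t\le T$. There is a $\frac1T$-Lipschitz
function $0\le\psi\le1$, equal to $0$ outside $V$ and to $1$ where
$\dist(\cdot,V^c)\ge3T$, such that
$|\int\psi\,d\tilde\mu|\le2\pi\Db(V,t)$.
\end{lem}

\begin{proof}
Let $\phi=\min\big(1,(\dist(\cdot,V^c)/T-1)_+\big)$, which vanishes outside
$V_t$, and let $\psi(y)$ be the average of $\phi$ over $B(y,t)$. By Fubini's
theorem,
$\int\psi\,d\tilde\mu=\frac{2\pi}{\pi t^2}\int\phi(x)D(x,t)\,dx$.
\end{proof}

\subsection{The vortices and the covering}

We use three scales,
$$s_0=\ep^{9/10},\qquad s_1=\ep^{3/5},\qquad s_2=\ep^{1/4}.$$

Consider the square grids of mesh $s_0$. Call an offset $z\in[0,s_0)$ bad if
one of the lines $\{x_1\in z+s_0\mz\}$ contains a closed segment of length
$s_0$, lying in $\om$, on which $\min\rho<1/2$. By \eqref{oned} and Fubini's
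theorem, the bad offsets have measure at most $C\ep G<s_0$. The same holds for
horizontal lines. So there is a grid such that $\rho\ge1/2$ on $\p q$ for each
of its closed squares $q\subset\om$. This property involves only $u$, and we
fix such a grid in terms of $u$ alone. With $x_q$ the center of $q$, let
$$\nu^0=2\pi\sum_{q\subset\om}\deg(u,\p q)\,\delta_{x_q}.$$
By \eqref{deg}, $\nu^0(q)=\tilde\mu(q)$ for each of these squares. The rest of
$\om$ lies within distance $2s_0$ of $\om^c$. Hence \eqref{trunc} gives
\begin{equation}\label{nu0}
\|\nu^0\|\le CG,\qquad\|\tilde\mu-\nu^0\|_*\le Cs_0G .
\end{equation}

Next take the union of the open discs of radius $3s_1$ centered at the atoms of
$\nu^0$. There are at most $CG$ atoms, so each connected component has diameter
at most $Cs_1G\le\sqrt\ep$. Let $\{K_i\}$ be the components which are contained
in $\om$ and for which $d_i:=\nu^0(K_i)/2\pi\ne0$. Choose an atom $a_i\in K_i$
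of $\nu^0$, and set
$$\nu^1=2\pi\sum_id_i\delta_{a_i},\qquad N(V)=\sum_{a_i\in V}d_i^- .$$
Each discarded component has zero total charge or meets $\om^c$. Therefore
$\|\nu^0-\nu^1\|_*\le\sqrt\ep\,\|\nu^0\|$, and
\begin{equation}\label{nu1}
\|\nu^1\|\le CG,\qquad\|\tilde\mu-\nu^1\|_*\le C\sqrt\ep\,G .
\end{equation}

\begin{lem}\label{count}
For every $i$ and every open set $V\subset\om$,
\begin{align}
\Db(K_i,t)&\ge(1-1/L)\,|d_i| &&\text{if }0<t\le s_1,\label{small}\\
\Db(V,t)&\ge\sum_{\dist(a_i,V^c)\ge3\max(t,s_2)}d_i^+\ -N(V)-1/L
&&\text{if }t>0.\label{large}
\end{align}
Moreover, for every set $E$,
\begin{equation}\label{mass}
L\sum_{\dist(a_i,E)\le1/2}|d_i|\le e(\HE).
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma~\ref{cutoff} in $K_i$ with $T=s_1$. The function $\psi$ equals $1$
at all the atoms of $\nu^0$ in $K_i$, so $\int\psi\,d\nu^0=2\pi d_i$. By
\eqref{nu0}, replacing $\nu^0$ by $\tilde\mu$ makes an error at most
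$Cs_0G/s_1\le1/L$. This proves \eqref{small}. For \eqref{large}, apply the
lemma in $V$ with $T=\max(t,s_2)$ and use \eqref{nu1}. The error is now at most
$C\sqrt\ep\,G/s_2\le1/L$.

Finally $\log(s_1/\ep)=\frac25L$, so \eqref{lbc} and \eqref{small} give
$$e(K_i)\ge\pi(1-1/L)\,|d_i|\,\big(\tfrac25L-C\big)\ge L|d_i| .$$
This implies \eqref{mass}, because the $K_i$ are disjoint subsets of $\om$ of
diameter at most $\sqrt\ep$.
\end{proof}

Estimate \eqref{bord} allows test functions which do not vanish on $\p\om$,
whereas a vortex close to $\p\om$ may have much less energy than $\pi L$. We
compensate for this with image charges. Let
$$\ell_i=\min\big(\ell,\dist(a_i,\om^c)\big),$$
and note that $\ell_i\ge3s_1>\ep$. We say that $a_i$ \emph{has an image} if
$d_i>0$ and $\ell_i<\ell$. In that case we choose $a_i^*\in\om$ with
$$|a_i^*-a_i|\le\ell_i,\qquad\dist(a_i^*,\om^c)\le\ep,$$
all these points being distinct, and we let
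$\nu_i=2\pi d_i(\delta_{a_i}-\delta_{a_i^*})$. Otherwise we let
$\nu_i=2\pi d_i\delta_{a_i}$. The vortex measure is $\nu=\sum_i\nu_i$. None of
these choices involves $A$.

For $\al\in\mz^2$, let $x_\al=\ell\al$ and
$Q_\al=x_\al+[-\frac\ell2,\frac\ell2)^2$. We keep the indices for which $Q_\al$
meets $\om$, and define
$$B_\al=B(x_\al,7\ell),\qquad A_\al=B(x_\al,8\ell),\qquad
\nu_\al=\sum_{a_i\in Q_\al}\nu_i .$$
The discs $A_\al$ cover $\om$, have bounded overlap, and have diameter less
than $1/3$. The $\nu_\al$ are mutually singular, are supported in $B_\al$, and
sum to $\nu$. We have $\dist(Q_\al,B_\al^c)\ge6\ell$ and
$n_\al\ge\sum_{a_i\in Q_\al}|d_i|$. If $B_\al\subset\om$, then $\nu_\al$
contains no image, and the last inequality is an equality.

\subsection{Localizing the lower bound}

The mass which we shall distribute is
$$\lambda=e+\pi L\sum_id_i^-\delta_{a_i}\ \le\ e+\hal L\nu_-=f_+ .$$

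\begin{pro}\label{open}
There are universal constants $C_1\ge1$ and $c_1>0$ such that the following
holds for every open set $U\subset\om$. Let
$r_i=\min(\ell,\dist(a_i,U^c))$ and $I=\{i\mid r_i\ge3s_2\}$. Then
\begin{equation}\label{lbo}
\lambda(U)\ge\sum_{i\in I}\Big(\pi d_i^+\log\frac{r_i}{C_1\ep}+|d_i|\Big)
+c_1\sum_{B_\al\subset U}n_\al\min(n_\al,L).
\end{equation}
\end{pro}

\begin{proof}
Let $P=\sum_{i\in I}d_i^+$. We claim that for all $t>0$
$$\Db(U,t)\ge\sum_{i\in I,\ 3t\le r_i}d_i^+\ -\frac PL-N(U)\,\indic_{\{t>s_1\}} .$$
This is trivial if $P=0$, so assume $P\ge1$. For $t>s_1$ the claim follows from
\eqref{large}. For $t\le s_1$ it follows by summing \eqref{small}, since the
$K_i$ with $i\in I$ are disjoint subsets of $U$.

Insert the claim into \eqref{lbc}, and use $\log(1/s_1)=\frac35L$ and
$\lambda(U)=e(U)+\pi LN(U)$. We obtain
\begin{equation}\label{step}
\lambda(U)\ge\pi\sum_{i\in I}d_i^+\Big(\log\frac{\ell r_i}{3\ep}-2\Big)
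+\frac{2\pi}5LN(U)+c\int_\ell^{2\ell}\!\!\int_{U_t}D^2\,dx\,dt .
\end{equation}
We have $\frac{2\pi}5L\ge1+L$. So if $C_1$ is large enough, the right-hand side
is at least the first sum in \eqref{lbo}, plus $LN(U)$, plus the integral term.

Now let $B_\al\subset U$ and $n_\al\ge1$. For $\ell\le t\le2\ell$,
\eqref{large} gives
$$\Db(B_\al,t)\ge n_\al-2N(B_\al)-1/L .$$
Hence either $N(B_\al)\ge n_\al/4$, or $\Db(B_\al,t)\ge n_\al/4$ for all such
$t$. Using the Cauchy-Schwarz inequality in the second case, we find in both
cases
$$n_\al\min(n_\al,L)\le4LN(B_\al)
+C\int_\ell^{2\ell}\!\!\int_{(B_\al)_t}D^2\,dx\,dt .$$
The $B_\al$ have bounded overlap, so summing over $\al$ proves \eqref{lbo}.
\end{proof}

\section{Mass transport}\label{sec3}

\subsection{An allocation lemma}

\begin{lem}\label{hall}
Let $\lambda$ be a finite positive measure. Let $U_k$ be finitely many Borel
sets and $m_k\ge0$ numbers such that
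$\lambda(\bigcup_{k\in F}U_k)\ge\sum_{k\in F}m_k$ for every set $F$ of indices.
Then there are positive measures $\sigma_k$, carried by $U_k$, with
$\|\sigma_k\|=m_k$ and $\sum_k\sigma_k\le\lambda$.
\end{lem}

\begin{proof}
We use the weighted form of Hall's marriage theorem, that is, the
supply-demand theorem \cite{gale}. It states that in a finite bipartite graph
with nonnegative supplies on one side and nonnegative demands on the other, all
demands can be met along the edges provided the total demand of each set of
vertices is at most the total supply of its neighbours.

Take as suppliers the atoms $Y$ of the finite algebra generated by the $U_k$,
with supplies $\lambda(Y)$, and join $Y$ to $k$ when $Y\subset U_k$. We get
numbers $x_{Yk}\ge0$, which vanish unless $Y\subset U_k$, such that
$\sum_Yx_{Yk}=m_k$ and $\sum_kx_{Yk}\le\lambda(Y)$. Then
$\sigma_k=\sum_{\lambda(Y)>0}\frac{x_{Yk}}{\lambda(Y)}\indic_Y\lambda$ has the
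required properties.
\end{proof}

\subsection{Mass displacement}

Let $R_k=2^{-k}\ell$ for $0\le k\le k_*$, where $k_*$ is fixed by the condition
$R_*:=R_{k_*}\in[3s_2,6s_2)$. Call $\al$ \emph{interior} if
$\dist(A_\al,\om^c)>\ep$. We apply Lemma~\ref{hall} to $\lambda$ and to the
following sets and masses.
\begin{itemize}
\item[(a)] For each $(i,k)$ with $d_i>0$ and $R_k\le\ell_i$, the set
$B(a_i,R_k)$. Its mass is $\pi d_i\log2$ if $k<k_*$, and
$\pi d_i\log\frac{R_*}{C_1\ep}$ if $k=k_*$.
\item[(b)] For each $i$ with $R_*\le\ell_i$, the set $B(a_i,R_*)$, with mass
$|d_i|$.
\item[(c)] For each interior $\al$, the set $B_\al$, with mass
$c_1n_\al\min(n_\al,L)$.
\end{itemize}
To check the hypothesis, take a subfamily and let $U\subset\om$ be its union.
Suppose that $i$ occurs in the subfamily, with largest radius $R_k$. Then
$r_i\ge R_k\ge3s_2$, and the masses attached to $i$ add up to at most
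$\pi d_i^+\log\frac{R_k}{C_1\ep}+|d_i|$. All the terms in \eqref{lbo} are
nonnegative, so the hypothesis follows from \eqref{lbo}.

Denote the resulting measures by $\sigma_{i,k}$, $\sigma_i'$ and $\kappa_\al$
respectively, and set them equal to zero for the indices not listed. The
deficit of the vortex $a_i$ is
$\Delta_i=\pi Ld_i^+-\sum_k\|\sigma_{i,k}\|$. It satisfies
\begin{equation}\label{deficit}
0\le\Delta_i\le\pi Ld_i^+,\qquad\Delta_i\le Cd_i^+\log\frac1{\ell_i}.
\end{equation}
Indeed, if $\ell_i\ge R_*$, the largest radius $R_k\le\ell_i$ is at least
$\ell_i/2$, and $\Delta_i=\pi d_i^+\log(C_1/R_k)$. If $\ell_i<R_*$, then
$\Delta_i=\pi Ld_i^+$ and $L\le5\log(1/\ell_i)$.

A vortex which has an image takes its deficit from that image. We thus let
$$\sigma_i=\sum_k\sigma_{i,k}+\Delta_i\delta_{a_i^*},$$
where the last term is omitted if $a_i$ has no image. Since
$f_+=\lambda+\pi L\sum d_i\delta_{a_i^*}$, we have
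\begin{equation}\label{budget}
\sum_i\sigma_i+\sum_i\sigma_i'+\sum_\al\kappa_\al\le f_+,
\qquad f_-=\pi L\sum_id_i^+\delta_{a_i}.
\end{equation}
A positive vortex with no image has $\ell_i=\ell$. So \eqref{deficit} gives,
for every $i$,
\begin{equation}\label{share}
\begin{gathered}
0\le\pi Ld_i^+-\|\sigma_i\|\le Cd_i^+,\\
\int|x-a_i|\,d\sigma_i\le\pi d_i^+\Big(LR_*+\sum_kR_k\Big)+\ell_i\Delta_i
\le Cd_i^+ .
\end{gathered}
\end{equation}
In words, each positive vortex receives its energy $\pi Ld_i$ up to $O(d_i)$,
at a transport cost $O(d_i)$.

\subsection{Proof of Theorem~\ref{th1} and Corollary~\ref{coro1}}

\noindent{\em Item 1).} By \eqref{trunc}, $\|\mu-\tilde\mu\|_*\le C\ep G$. The
images lie within distance $\ep$ of $\om^c$, so
$\|\nu-\nu^1\|_*\le\ep\|\nu^1\|$. Together with \eqref{nu1}, this gives the
first bound in \eqref{item1}. The second follows from \eqref{mass}, since
$|a_i^*-a_i|\le\ell$.
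\medskip

\noindent{\em Item 2).} Define
$$f_\al=\kappa_\al+\varphi_\al,\qquad
\varphi_\al=\sum_{a_i\in Q_\al}\big(\sigma_i-\pi Ld_i^+\delta_{a_i}\big).$$
This measure is carried by $B_\al$, and \eqref{budget} shows that
$f-\sum_\al f_\al\ge\sum_i\sigma_i'\ge0$. The properties of $A_\al$ and
$\nu_\al$ were noted in Section~\ref{sec2}.
\medskip

\noindent{\em Item 3).} Let $m_\al=-\varphi_\al(A_\al)$. By \eqref{share},
\begin{equation}\label{phi}
0\le m_\al\le Cn_\al,\qquad
\Big|\int\xi\,d\varphi_\al+m_\al\xi(x_\al)\Big|
\le Cn_\al|\nab\xi|_{L^\infty(A_\al)} .
\end{equation}
If $\al$ is not interior, we take $g_\al=0$. Then $\kappa_\al=0$, and
\eqref{bord} follows from \eqref{phi}.

If $\al$ is interior, let $M_\al=\|\kappa_\al\|-m_\al$. Since $L$ is large,
\begin{equation}\label{M}
M_\al\ge c_1n_\al\min(n_\al,L)-Cn_\al\ge\frac{c_1}2\,n_\al\min(n_\al,L)-C .
\end{equation}
We take
$$g_\al=\frac{M_\al}{\|\kappa_\al\|}\,\kappa_\al\quad\text{if }M_\al>0,
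\qquad
g_\al=\frac{M_\al}{|B_\al|}\,\indic_{B_\al}\quad\text{if }M_\al\le0 .$$
Then $g_\al(A_\al)=M_\al$ and $g_\al\ge-C\indic_{B_\al}$, and $g_\al=0$ if
$n_\al=0$. In both cases $\omega_\al:=\kappa_\al-g_\al$ is a positive measure
on $B_\al$ of mass $m_\al$. Therefore
$$\Big|\int\xi\,d\omega_\al-m_\al\xi(x_\al)\Big|
\le Cn_\al|\nab\xi|_{L^\infty(A_\al)} .$$
Since $f_\al-g_\al=\omega_\al+\varphi_\al$, this and \eqref{phi} prove
\eqref{inter}.
\medskip

\noindent{\em Item 4).} Set $\omega_\al=0$ when $\al$ is not interior. The
definitions and item 2 give
\begin{equation}\label{g}
g=f_+-\sum_i\sigma_i-\sum_\al\omega_\al,\qquad
g\ge\sum_i\sigma_i'+\sum_\al g_\al\ge\sum_i\sigma_i'
-C\sum_{n_\al\ge1}\indic_{B_\al}.
\end{equation}
Hence $-C\le g\le f_+=e+\hal L\nu_-$. The bound on $g_+(E)$ now follows from
\eqref{item1}. The bound on $g_-(E)$ follows from \eqref{g} and \eqref{mass},
because if $n_\al\ge1$ and $B_\al$ meets $E$, then $Q_\al$ contains a point
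$a_i$ with $\dist(a_i,E)\le1/2$.

We turn to \eqref{lp}. Let $\bar\sigma$ denote the density of the absolutely
continuous part of a measure $\sigma$. The identity in \eqref{g} yields
$e=\bar g+\sum\bar\omega_\al+\sum\bar\sigma_{i,k}$. Since $|u|\le1$, we have
$|j|^2\le2e$. The function $z\mapsto z^{p/2}$ is subadditive and bounded by
$1+z$, so
$$\hal|j|^p\le e^{p/2}\le1+\bar g_++\sum_\al\bar\omega_\al
+\sum_{i,k}\bar\sigma_{i,k}^{\,p/2}.$$
By H\"older's inequality,
$$\sum_k\int\bar\sigma_{i,k}^{\,p/2}
\le\sum_k\|\sigma_{i,k}\|^{p/2}(\pi R_k^2)^{1-p/2}
\le C|d_i|\Big(L^{p/2}R_*^{2-p}+\sum_kR_k^{2-p}\Big)\le C_p|d_i| .$$
Also $\|\omega_\al\|\le C\sum_{a_i\in Q_\al}|d_i|$. Only the indices in
$I_E=\{i\mid\dist(a_i,E)\le1/2\}$ contribute on $E$, and therefore
$$\int_E|j|^p\le2|E|+2g_+(E)+C_p\sum_{i\in I_E}|d_i| .$$
The set $W=\bigcup_{i\in I_E}B(a_i,R_*)$ is contained in
$E+B(0,1)\subset\om$. In particular $\|\sigma_i'\|=|d_i|$ for each $i\in I_E$,
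and \eqref{g} gives
$$g_+(E+B(0,1))\ge g(W)\ge\sum_{i\in I_E}\big(|d_i|-CR_*^2\big)
\ge\hal\sum_{i\in I_E}|d_i| .$$
This proves \eqref{lp}, and with it the theorem.\qed
\medskip

\noindent{\em Proof of Corollary~\ref{coro1}.} Let $B_\al'=B(x_\al,9\ell)$. If
$\al$ is not interior, $\xi$ vanishes at some point of $B_\al'$, so
$|\xi|_{L^\infty(A_\al)}\le C|\nab\xi|_{L^\infty(B_\al')}$. Thus for every
$\al$,
$$\Big|\int\xi\,d(f_\al-g_\al)\Big|\le Cn_\al|\nab\xi|_{L^\infty(B_\al')}
\le C\int\widehat{\nab\xi}\,d|\nu_\al| .$$
Summing over $\al$ gives \eqref{err}.

Now assume $\dist(E,\om^c)\ge1$, so that $E$ contains no image. At most
$C|\HE|$ squares $Q_\al$ meet $E$. Each such $\al$ is interior and satisfies
$A_\al\subset\HE$. By \eqref{g} we have $g\ge g_\al-C$, so \eqref{M} gives
$n_\al\min(n_\al,L)\le C(g_+(A_\al)+1)$. Since $\eta L\ge1$, we also have
$n_\al\le\eta\,n_\al\min(n_\al,L)+1/\eta$. Summing over these $\al$ gives
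\eqref{contnu}.\qed

\section{Proof of Proposition~\ref{circles}}\label{sec4}

We first prove \eqref{planch}. For fixed $t$, the function
$$\Gamma(x,t)=\frac1{2\pi}\int_{\p B(x,t)}X\cdot\tau$$
is, up to sign, the convolution of $X$ with the vector measure
$\frac1{2\pi}\tau\,ds$ on $\p B(0,t)$. The Fourier transform of this measure at
the frequency $\zeta$ has modulus $t|J_1(t|\zeta|)|$, where $J_n$ is the Bessel
function of order $n$. By Plancherel's theorem and scaling,
$$\int_0^\infty\!\!\int_{\mr^2}\Gamma^2\,\frac{dx\,dt}{t^3}
\le\int_0^\infty J_1(s)^2\,\frac{ds}s\ \int_{\mr^2}|X|^2 .$$
The integral in $s$ equals $1/2$, because $2J_1^2/s=-(J_0^2+J_1^2)'$. This is
\eqref{planch}.

\begin{proof}[Proof of Proposition~\ref{circles}]
Let $m=\min(\rho,1)$ and $y=1-m^2$. We apply \eqref{planch} to $\indic_UX$,
where $X=m^2v$. The energy which this leaves unused is
\begin{equation}\label{spare}
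e':=e-\hal|X|^2\ge\hal m^2y|v|^2+\hal|\nab\rho|^2
+\frac{(1-\rho^2)^2}{4\ep^2}+\hal h^2 ,
\end{equation}
and it will pay for the difference between $\Gamma$ and $D$. For
$\ep\le t\le1$ and $x\in U_t$, put
$$\theta(t)=\sqrt{\ep/t}+t,\qquad
S(x,t)=t\int_{\p B(x,t)}e'+\int_{B(x,t)}e' .$$
The statements below hold for each such $t$ and almost every $x\in U_t$.
\medskip

\noindent{\em Step 1: comparison of $\Gamma$ and $D$.} By Stokes' formula,
$$2\pi(D-\Gamma)=\int_{\p B(x,t)}(\tilde\jmath-X)\cdot\tau+\int_{B(x,t)}h .$$
Considering separately the ranges $\rho<\hal$, $\hal\le\rho\le1$ and $\rho>1$,
we see that $|\tilde\jmath-X|\le2my|v|$. By \eqref{spare}, it follows that
$$|\tilde\jmath-X|\le2\sqrt{2e'y},\qquad y\le\min\big(1,2\ep\sqrt{e'}\big).$$
The bound $y\le1$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{comp2}
(D-\Gamma)^2\le CS .
\end{equation}
The other bound on $y$, together with $z^{3/4}\le1+z$ for $z=t^2e'$, gives
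$$|\tilde\jmath-X|\le4\ep^{1/2}(e')^{3/4}\le4\sqrt{\ep/t}\,\Big(\frac1t+te'\Big).$$
Since also $\int_{B(x,t)}|h|\le Ct\sqrt S\le Ct(1+S)$, we obtain
\begin{equation}\label{comp1}
|D-\Gamma|\le C\theta\,(1+S).
\end{equation}

\noindent{\em Step 2: the estimate on one circle.} We claim that, for a
universal constant $C_0\ge1$,
\begin{equation}\label{one}
\Gamma^2+C_0\theta S\ge(1-C_0\theta)\,|D| .
\end{equation}
If $D=0$ there is nothing to prove. If $|D|\ge1$, then \eqref{comp1} gives
$$\Gamma^2\ge2|\Gamma|-1\ge2|D|-1-C\theta(1+S)\ge|D|-C\theta|D|-C\theta S .$$
If $0<|D|<1$, then $D$ is not an integer, so by \eqref{deg} the circle contains
a point where $\rho<1/2$. By \eqref{oned} and \eqref{spare}, $S\ge ct/\ep$.
Hence $\theta S\ge c$, and $C_0\theta S\ge1$ if $C_0$ is large. This proves
\eqref{one}.
\medskip

\noindent{\em Step 3: integration.} Fix $\ell\in(0,\frac1{50})$ such that
$12\pi C_0\sqrt\ell\le1$. On $[\ep/\ell,2\ell]$ we have
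$$\theta\le3\sqrt\ell,\qquad
\int_{\ep/\ell}^{2\ell}\theta(t)\,\frac{dt}t\le4\sqrt\ell .$$
So $w=1-C_0\theta$ has the stated properties. By Fubini's theorem,
$\int_{U_t}S\,dx\le3\pi t^2e'(U)$, and therefore
$$\int_{\ep/\ell}^{2\ell}\!\int_{U_t}C_0\theta S\,\frac{dx\,dt}{t^3}
\le12\pi C_0\sqrt\ell\;e'(U)\le e'(U).$$
For $x\in U_t$, the fields $X$ and $\indic_UX$ agree on $\p B(x,t)$. Adding
\eqref{planch} to the last inequality thus gives
$$e(U)=\hal\int_U|X|^2+e'(U)\ge\int_{\ep/\ell}^{2\ell}\!\int_{U_t}
\big(\Gamma^2+C_0\theta S\big)\,\frac{dx\,dt}{t^3}.$$
For $t\le\ell$ we bound the integrand from below by \eqref{one}. For
$\ell\le t\le2\ell$ we have $\theta\ge\ell$, so \eqref{comp2} gives
$\Gamma^2+C_0\theta S\ge cD^2$. These two bounds yield \eqref{lbc}.
\end{proof}

\end{document}
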